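\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pd}{projdim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\HH}{H}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
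\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\V}{\mathrm V}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}

\title[Ideals of monomial type]{Embedded deformations and homotopy Lie algebras\\ for ideals of monomial type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Briggs, Grifo, and Pollitz proved that the embedded deformations of a ring defined by monomials on a regular sequence are detected in degree two of its homotopy Lie algebra. We extend their theorem to a much larger class of ideals, in which the monomials may have arbitrary coefficients and the variables may be replaced by ideals. For this class we also prove a stronger statement, new already for monomial ideals: the homotopy Lie algebra detects how many Tor-independent summands the ideal has, and in degrees at least two it is a product of prime and one dimensional Lie algebras. Examples mark the limits of these results. One of them, defined by four monomials and one binomial, has a central element of degree two and no embedded deformation.
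\end{abstract}

\maketitle

\section*{Introduction}

Let $(Q,\m,k)$ be a regular local ring and $R=Q/I$ with $I\subseteq\m^2$. An \emph{embedded deformation of codimension $c$} of $R$ is a presentation $\widehat R\cong S/(f_1,\dots,f_c)$, where $S$ is local and $f_1,\dots,f_c$ is a regular sequence in the square of its maximal ideal. Such a presentation leaves a trace in the homotopy Lie algebra $\pi(R)$, the graded Lie algebra whose universal envelope is $\Ext_R(k,k)$: it produces $c$ linearly independent central elements of degree two. Avramov \cite[Problem 4.3]{Av89} asked about the converse.

\begin{question}
If $\pi^2(R)$ contains $c$ linearly independent central elements of $\pi(R)$, must $R$ have an embedded deformation of codimension $c$?
\end{question}

Positive answers are known for:
\begin{itemize}
\item rings of codepth at most three, Gorenstein rings of codepth four, and certain rings linked to complete intersections \cite{Av89};
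\item Koszul algebras \cite{Lo};
\item rings defined by monomials on a regular sequence \cite[Theorem A]{BGP25}.
\end{itemize}
The last result, due to Briggs, Grifo, and Pollitz, is our starting point. It says more: the deformations are also detected by free summands of $I/I^2$, by elements $z\in\pi^2(R)$ with $\ad(z)$ nilpotent, and by the cohomological support variety $\V_R(R)$. The subsequent papers \cite{Gi,F+} compute $\V_R(R)$ for further monomial ideals. We know of no extension of the deformation theorem itself.

We introduce ideals of \emph{monomial type} in Definition \ref{d_monomial}. The following ideals, when contained in $\m^2$, are all of this type.
\begin{enumerate}
\item[(a)] Ideals generated by monomials on a regular sequence.
\item[(b)] Ideals of $P[[x_1,\dots,x_d]]$, with $P$ regular local, generated by elements $c_jx^{\alpha_j}$, where the $x^{\alpha_j}$ are nonconstant monomials and the coefficients $c_j\in P$ are \emph{arbitrary}.
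\item[(c)] Ideals $\sum_{\alpha\neq0}\fc_\alpha J_1^{\alpha_1}\cdots J_d^{\alpha_d}$ of a polynomial ring, where $J_1,\dots,J_d$ are \emph{arbitrary} proper homogeneous ideals in disjoint sets of variables, and the $\fc_\alpha$ are homogeneous ideals in one further set of variables, proper when $|\alpha|=1$. In positive characteristic, exponents greater than one require a hypothesis; see Proposition \ref{p_substitution}.
\end{enumerate}
We call a homogeneous element $z$ of a graded Lie algebra $L$ an \emph{Engel element} if each $y\in L$ is killed by some power of $\ad(z)$.

\begin{introthm}\label{thmA}
If $I$ is of monomial type, the following are equivalent for each $c\ges0$:
\begin{enumerate}
\item $R$ has an embedded deformation of codimension $c$.
\item $I/I^2$ has a free $R$-summand of rank $c$.
\item $\pi^2(R)$ contains $c$ linearly independent central elements of $\pi(R)$.
\item $\pi^{\ges2}(R)$ contains $c$ linearly independent Engel elements, of any degrees.
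\item $\V_R(R)$ lies in a linear subspace of codimension $c$.
\end{enumerate}
Moreover, every nonzero Engel element of $\pi^{\ges2}(R)$ has degree two and is central in $\pi(R)$.
\end{introthm}

This is proved as Corollary \ref{c_main}. Class (a) recovers \cite[Theorem A]{BGP25}, since the radical elements used there are Engel elements. Corollary \ref{c_singular} treats monomials on a regular sequence in a singular ring.

The proof in \cite{BGP25} shows that a generator sharing a factor with another generator lies in $\V_R(R)$, and uses the Taylor resolution to split off the remaining ones. Common factors no longer decide the matter in class (b). For instance, the elements $x_1y$, $x_2z$, $x_3(y+z)$ are pairwise coprime, yet none is regular modulo the other two. We work instead with exact pairs of zero divisors and with a cube of Golod homomorphisms. Chains of Golod homomorphisms were attached to monomial rings by Backelin \cite{Ba}, and Jacobsson \cite{Ja} used such chains to show that the center of $\pi(R)$ lies in degrees at most two. Our bound on the degree of an Engel element is an adaptation of his argument.

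An element $f\neq0$ is regular on $Q/I'$ precisely when $(f)$ and $I'$ are Tor-independent. Avramov's question is thus one case of a broader problem: can Tor-independent decompositions of $I$ be read from $\pi(R)$? Such a decomposition splits $\pi^{\ges2}(R)$ as a product \cite{FGJPP}, and our second result is a converse. A nonzero graded Lie algebra is \emph{prime} if $[\fa,\fb]\neq0$ for all nonzero graded ideals $\fa$ and $\fb$.

\begin{introthm}\label{thmB}
If $I$ is of monomial type, then $I=I_1+\dots+I_r$ for nonzero Tor-independent ideals $I_i$ such that
\[
\pi^{\ges2}(R)\cong\pi^{\ges2}(Q/I_1)\times\dots\times\pi^{\ges2}(Q/I_r)\,,
\]
and for each $i$ either $I_i$ is principal or $\pi^{\ges2}(Q/I_i)$ is prime. For $s\ges1$ the following are equivalent:
\begin{enumerate}
\item $I$ is a sum of $s$ nonzero Tor-independent ideals.
\item $\pi^{\ges2}(R)$ is a product of $s$ nonzero graded Lie algebras.
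\item $\pi^{\ges2}(R)$ has $s$ nonzero graded ideals whose sum is direct.
\item $s\les r$.
\end{enumerate}
\end{introthm}

For monomials on a regular sequence the $I_i$ correspond to the connected components of the GCD graph of \cite{BGP25}; see Corollary \ref{c_gcd}. If that graph is connected and has at least two vertices, \cite{BGP25} shows that no nonzero element of degree two is central. Theorem \ref{thmB} shows that no two nonzero graded ideals of $\pi^{\ges 2}(R)$ commute.

Finally, one binomial in class (a), or one generator with $\alpha_j=0$ in class (b), is enough to break Theorem \ref{thmA}.

\begin{introthm}\label{thmC}
Let $k$ be a field of characteristic zero and $Q=k[[a,b,e,s,t,x]]$.
\begin{enumerate}
\item If $I=(xab+xast,\ xb^2,\ xbe,\ xae,\ t^2)$, then $\pi^2(R)$ contains a nonzero central element of $\pi(R)$, but $I/I^2$ has no nonzero free summand and $R$ has no embedded deformation of positive codimension.
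\item If $I=(xa(b+s^2),\ xb(b+s^2+t^2),\ xbe,\ xae,\ st)$, then $I/I^2$ has a nonzero free summand, but $R$ has no embedded deformation of positive codimension.
\end{enumerate}
\end{introthm}

A counterexample to Avramov's question, found jointly with Walker, is announced but not described in \cite{BGP25}. We claim no priority for the negative answer. The purpose of Theorem \ref{thmC} is to show how close to the monomial case it occurs.

We work with local rings, and ideals of polynomial rings are understood after localizing at the irrelevant ideal. Remark \ref{r_graded} gives the graded statements.

\section{Background}

Throughout, $(Q,\m,k)$ is a regular local ring and $R=Q/I$ with $I\subseteq\m^2$. Local rings are noetherian, and $(-)^\vee$ is the graded $k$-dual.

\subsection{The homotopy Lie algebra}

\begin{chunk}\label{c_pi}
We refer to \cite{Av84,AH,Av98} for the following. A surjection of local rings $\varphi\colon P\to B$ has a minimal model: a dg algebra resolution $P[X]\to B$, free on finitely many variables in each positive degree, such that the differential of $k[X]=k\otimes_PP[X]$ maps $X$ into $(X)^2$. Its homotopy Lie algebra is given by $\pi^{i+1}(\varphi)=(kX_i)^\vee$, with bracket dual, up to sign, to the quadratic part of that differential. This construction is a contravariant functor on commutative squares that induce the identity on residue fields. The induced map is dual to the linear part of any lift of the square to minimal models.

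For $\varphi\colon Q\to R$ there are natural isomorphisms $\pi(\varphi)\cong\pi^{\ges2}(R)$ and $\pi^2(R)\cong(I/\m I)^\vee$. We treat elements of $\pi^2(R)$ as $Q$-linear maps $I\to k$.
\end{chunk}

\begin{chunk}\label{c_known}
Write $\zeta^2(R)$ for the space of central elements of $\pi(R)$ of degree two. One has $\rank\zeta^2(R)\ges c$ if $R$ has an embedded deformation of codimension $c$ \cite{Av89}, or if $I/I^2$ has a free summand of rank $c$ \cite{Iy}. If $I=I'+(f)$ with $f$ regular on $Q/I'$, then the map $z$ with $z(I')=0$ and $z(f)=1$ is central.
\end{chunk}

Ideals $I_1,\dots,I_r$ of $Q$ are \textbf{Tor-independent} if the derived tensor product over $Q$ of the rings $Q/I_i$ has homology only in degree zero. For the forward implication below, compare \cite{FGJPP}.

\begin{lemma}\label{l_kunneth}
Let $I=I_1+\dots+I_r$. The ideals $I_i$ are Tor-independent if and only if the natural map $\pi^{\ges2}(R)\to\prod_i\pi^{\ges2}(Q/I_i)$ is bijective.
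\end{lemma}

\begin{proof}
Let $D$ be the tensor product of minimal models of the $Q/I_i$. If the ideals are Tor-independent, then $D$ is a minimal model of $R$, and bijectivity follows. Conversely, lifting the maps $Q/I_i\to R$ gives a morphism from $D$ to a minimal model $Q[X]$ of $R$. If its linear part is bijective, it is surjective by Nakayama's lemma and induction on degree. Both sides are free of the same finite rank in each degree, so $D\cong Q[X]$. Hence $D$ has homology only in degree zero.
\end{proof}

\subsection{Golod homomorphisms and free Lie algebras}

\begin{chunk}\label{c_golod}
Let $(A,\m_A,k)$ be local and $B=A/\mathfrak k$ with $\mathfrak k\subseteq\m_A^2$. Let $U$ be the acyclic closure of $k$ over $A$, and set $\mathcal A=B\otimes_AU$. A \emph{trivial Massey operation} assigns an element $\mu(h_1,\dots,h_p)\in\m_A\mathcal A$ to each nonempty sequence in a homogeneous basis of $\HH_{\ges1}(\mathcal A)$, in such a way that $\mu(h)$ is a cycle representing $h$ and
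\[
\partial\mu(h_1,\dots,h_p)=\sum_{j=1}^{p-1}\overline{\mu(h_1,\dots,h_j)}\,\mu(h_{j+1},\dots,h_p)\,,\qquad\text{where }\overline y=(-1)^{|y|+1}y\,.
\]
If one exists, $A\to B$ is a \textbf{Golod homomorphism} \cite{Le}. By \cite[Section 3]{Av86}, in this case $\pi(B)\to\pi(A)$ is surjective, and its kernel $N$ is the free graded Lie algebra on a graded vector space $E$ with
\[
E^{i+2}\cong\Tor^A_i(\mathfrak k,k)^\vee\quad\text{for } i\ges0\,.
\]
Thus $E\subseteq N$, and $N$ embeds in its universal envelope, the tensor algebra on $E$. The same conclusions hold when $\mathfrak k$ is generated by a regular element; then $N=E$ has rank one.
\end{chunk}

The next lemma is a standard leading term calculation.

\begin{lemma}\label{l_free}
If $\rank E\ges2$, then $N$ is prime and has no nonzero Engel element.
\end{lemma}

\begin{proof}
Order a homogeneous basis of $E$, call its elements letters, and compare words of equal degree lexicographically. The leading word of a product of homogeneous tensors is the product of their leading words. So if $y,z\in N$ have leading words $u,w$ with $uw\neq wu$, then $[y,z]$ is nonzero, with leading word $uw$ or $wu$. Neither of these words commutes with $u$.

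Let $y\in N$ be nonzero and homogeneous, with leading word $u$. As there are two letters, $u$ is not a power of some letter $p$, and so $up\neq pu$. By induction, $\ad(y)^n(p)$ is nonzero for all $n$, with a leading word that does not commute with $u$. Hence $y$ is not Engel.

Now let $y\in\fa$ and $z\in\fb$ be nonzero homogeneous elements of two ideals, with leading words $u$ and $w$. If $uw\neq wu$, then $[y,z]\neq0$. Otherwise $u$ and $w$ are powers of a common word, so the letter $p$ above commutes with neither. The leading word of $[y,p]\in\fa$ is $up$ or $pu$, and it does not commute with $w$. Therefore $[[y,p],z]\neq0$.
\end{proof}

\subsection{Cohomological support varieties}

\begin{chunk}\label{c_support}
The support variety $\V_R(R)$ is a cone in $(I/\m I)\otimes_k\overline k$. For $f\in I\sm\m I$, the class of $f$ lies in $\V_R(R)$ if and only if $\pd_{Q/(f)}R=\infty$; see \cite[Theorem 5.2.4]{Po} and \cite[2.5]{BGP25}. We will use the subspace
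\[
Z(R)=\{z\in\pi^2(R)\mid \pd_{Q/(f)}R<\infty\text{ for all } f\in I\text{ with } z(f)\neq0\}\,.
\]
It is the annihilator of the classes of those $f$ with $\pd_{Q/(f)}R=\infty$. Hence if $\V_R(R)$ lies in a linear subspace of codimension $c$, then $\rank Z(R)\ges c$.
\end{chunk}

\section{Ideals of monomial type}

Following \cite{NV}, a map of modules over a local ring $A$ is \textbf{Tor-vanishing} if it induces zero on $\Tor_i^A(-,k)$ for all $i\ges0$. Proper ideals $\fa,\fb$ of $A$ form a \textbf{Tor-vanishing pair} if both inclusions $\fa\fb\subseteq\fa$ and $\fa\fb\subseteq\fb$ are Tor-vanishing. We write $[d]=\{1,\dots,d\}$, and $W\sm v$ for $W\sm\{v\}$.

\begin{definition}\label{d_monomial}
A \textbf{monomial structure} on $I$ consists of ideals $J_1,\dots,J_d\subseteq\m$ and a decomposition $I=\sum_{\sigma\subseteq[d]}T_\sigma$ as a sum of ideals, subject to two conditions. For $v\in W\subseteq[d]$ set
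\[
I_W=\sum_{\sigma\subseteq W}T_\sigma\,,\qquad R_W=Q/I_W\,,\qquad T_{v,W}=\sum_{v\in\sigma\subseteq W}T_\sigma\,,
\]
so that $I_W=I_{W\sm v}+T_{v,W}$. We require, for all such $v$ and $W$:
\begin{enumerate}
\item[(M1)] $T_{v,W}\subseteq J_v$, and $J_v$ and $I_{W\sm v}$ are Tor-independent.
\item[(M2)] Either $T_{v,W}$ is generated by an element regular on $R_{W\sm v}$, or $T_{v,W}=J_v\fb$ for an ideal $\fb\subseteq\m$ such that the images of $J_v$ and $\fb$ in $R_{W\sm v}$ form a Tor-vanishing pair.
\end{enumerate}
The ideal $I$ is of \textbf{monomial type} if it has a monomial structure with $T_\varnothing=0$.
\end{definition}

The $J_v$ play the role of variables, and $T_\sigma$ collects the generators with support $\sigma$. A monomial structure on $I$ restricts to one on each $I_W$.

\begin{proposition}\label{p_terms}
Let $I=(f_1,\dots,f_n)$, let $x_1,\dots,x_d\in\m$, and let $\sigma_1,\dots,\sigma_n\subseteq[d]$ be such that $x_v$ divides $f_j$ whenever $v\in\sigma_j$. Assume that $x_v$ is regular on $Q/(f_j\mid\sigma_j\subseteq W)$ whenever $v\notin W$. Then $J_v=(x_v)$ and $T_\sigma=(f_j\mid\sigma_j=\sigma)$ define a monomial structure on $I$.
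\end{proposition}

\begin{proof}
Condition (M1) is immediate. Write $T_{v,W}=x_v\fb$. If $\fb=Q$, the first case of (M2) holds. Otherwise set $A=R_{W\sm v}$. As $x_v$ is regular on $A$, the inclusion $x_v\fb A\subseteq\fb A$ is isomorphic to multiplication by $x_v$ on $\fb A$, and the inclusion $x_v\fb A\subseteq x_vA$ is isomorphic to $\fb A\subseteq A$. Both are Tor-vanishing.
\end{proof}

\begin{example}\label{e_ab}
Classes (a) and (b) of the introduction are of monomial type. In both cases let $\sigma_j$ be the support of the monomial appearing in $f_j$, and let $v\notin W$. In (a), the Taylor complex of the monomials supported in $W$ is acyclic over both $Q$ and $Q/(x_v)$ by \cite{Ta}, so $x_v$ is regular on $R_W$. In (b), $R_W$ is a power series ring in $x_v$.
\end{example}

Next we treat class (c), which is related to the generalized mixed product ideals of \cite{HMY}.

\begin{proposition}\label{p_substitution}
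Let $Q$ be the localization at the irrelevant ideal of a standard graded polynomial ring $k[\mathbf y_0,\dots,\mathbf y_d]$ on disjoint sets of variables $\mathbf y_v$. Let $J_v\subset k[\mathbf y_v]$ be proper homogeneous ideals for $v\in[d]$. For $\alpha$ in a finite set $\Lambda\subseteq\mathbb N^d\sm\{0\}$, let $\fc_\alpha\subseteq k[\mathbf y_0]$ be a homogeneous ideal, proper if $|\alpha|=1$. Assume that $J_v^a\subseteq J_v^{a-1}$ is Tor-vanishing whenever $2\les a\les\alpha_v$ for some $\alpha\in\Lambda$. Then
\[
I=\sum_{\alpha\in\Lambda}\fc_\alpha J_1^{\alpha_1}\cdots J_d^{\alpha_d}
\]
is of monomial type.
\end{proposition}

The assumption on powers is vacuous for squarefree exponents. It holds for all homogeneous ideals in characteristic zero \cite[Proposition 3.5]{AM}, and for monomial ideals in any characteristic \cite[Section 4]{NV}.

\begin{proof}
Let $T_\sigma$ be the sum of the terms for which $\alpha$ has support $\sigma$. We may work with graded rings and localize at the end. Fix $v\in W$ and put $J=J_v$. Then $R_{W\sm v}=k[\mathbf y_v]\otimes_kB$ for a graded $k$-algebra $B$, which gives (M1).

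If $T_{v,W}=0$, take $\fb=0$ in (M2). Otherwise write $T_{v,W}=\sum_{a=1}^mJ^a\fc'_a$, where $m=\max_{\alpha\in\Lambda}\alpha_v$, the $\fc'_a$ are generated in the variables outside $\mathbf y_v$, and $\fc'_1$ is proper. Set $\fb=\sum_aJ^{a-1}\fc'_a\subseteq\m$. Let $\fd_a$ be the image of $\fc'_1+\dots+\fc'_a$ in $B$. We must show that the inclusions
\[
\sum_aJ^a\otimes\fd_a\subseteq\sum_aJ^{a-1}\otimes\fd_a\qquad\text{and}\qquad\sum_aJ^a\otimes\fd_a\subseteq J\otimes B
\]
are Tor-vanishing; tensor products in this proof are over $k$.

For ideals $M_1\supseteq\dots\supseteq M_m$ of $k[\mathbf y_v]$ there is a sequence
\[
0\to\bigoplus_{a=1}^{m-1}M_{a+1}\otimes\fd_a\longrightarrow\bigoplus_{a=1}^mM_a\otimes\fd_a\longrightarrow\sum_{a=1}^mM_a\otimes\fd_a\to0\,,
\]
whose first map is the difference of the two inclusions. It is exact: in $k$-bases adapted to the two flags, it is a direct sum of augmented chain complexes of paths.

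Let $F_a$ be the minimal free resolution of $J^a$ for $0\les a\les m$, and let $\iota\colon F_a\to F_{a-1}$ lift the inclusions. Each $\iota$ is zero modulo $\m$, by hypothesis for $a\ges2$ and because $J$ is proper for $a=1$. Let $G_a$ be a $B$-free resolution of $\fd_a$, put $G_{m+1}=B$, and let $\kappa\colon G_a\to G_{a+1}$ lift the inclusions. By the exact sequence, the mapping cone $C$ of
\[
\iota\otimes1-1\otimes\kappa\colon\bigoplus_{a=1}^{m-1}F_{a+1}\otimes G_a\longrightarrow\bigoplus_{a=1}^mF_a\otimes G_a
\]
is a free resolution of $\sum_aJ^a\otimes\fd_a$. Replacing each $F_a$ by $F_{a-1}$ gives a free resolution $C'$ of $\sum_aJ^{a-1}\otimes\fd_a$. The map $\iota\otimes1\colon C\to C'$ lifts the first inclusion and is zero modulo $\m$.

The maps $\iota^{a-1}\otimes\kappa^{m+1-a}\colon F_a\otimes G_a\to F_1\otimes B$ together vanish on the image of $\iota\otimes1-1\otimes\kappa$. They therefore define a chain map $C\to F_1\otimes B$ lifting the second inclusion. It too is zero modulo $\m$: for $a\ges2$ because of $\iota$, and for $a=1$ because $\fd_1$ is proper.
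\end{proof}

\begin{lemma}\label{l_generators}
For any monomial structure, $I/\m I$ is the direct sum of the images of the $T_\sigma$.
\end{lemma}

\begin{proof}
Fix $v$, and set $T=T_{v,[d]}$ and $I'=I_{[d]\sm v}$. By (M1), $T\cap I'\subseteq J_v\cap I'=J_vI'\subseteq\m I$. Since $\m I=\m T+\m I'$, it follows that $I/\m I$ is the direct sum of the images of $T$ and $I'$. The projection onto the first summand acts on the image of $T_\sigma$ as the identity if $v\in\sigma$, and as zero otherwise. As $v$ varies, the images of the $T_\sigma$ thus lie in distinct joint eigenspaces.
\end{proof}

\section{Engel elements of the homotopy Lie algebra}

The next criterion is close to those of \cite[Lemma 2.1]{AM} and \cite[Lemma 1.2]{RS}, and to the theorem of Herzog and Steurich \cite{HS} on products of ideals in regular rings.

\begin{proposition}\label{p_golod}
If $\fa,\fb$ is a Tor-vanishing pair in a local ring $A$, then $A\to A/\fa\fb$ is Golod.
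\end{proposition}

\begin{proof}
In the notation of \ref{c_golod}, $\mathcal A=U/\fa\fb U$. For $i\ges1$, the map $\HH_i(\mathcal A)\to\HH_i(\mathcal A/\fa\mathcal A)$ is isomorphic to $\Tor^A_{i-1}(\fa\fb,k)\to\Tor^A_{i-1}(\fa,k)$, so it is zero. Hence each basis element $h$ of $\HH_{\ges1}(\mathcal A)$ is represented by a cycle $\alpha_h\in\fa\mathcal A$, and likewise by a cycle $\beta_h\in\fb\mathcal A$. Choose $w_h$ with $\partial w_h=\beta_h-\alpha_h$, and set
\[
\mu(h_1,\dots,h_p)=\alpha_{h_1}w_{h_2}\cdots w_{h_p}\in\fa\mathcal A\,.
\]
As $\fa\fb\mathcal A=0$, every term of $\partial\mu(h_1,\dots,h_p)$ involving some $\beta_h$ vanishes. By the Leibniz rule, the remaining terms are exactly those required in \ref{c_golod}.
\end{proof}

\begin{chunk}\label{c_cube}
Fix a monomial structure on $I$. For $v\in W\subseteq[d]$ set
\[
L_W=\pi^{\ges2}(R_W)\qquad\text{and}\qquad N_v(W)=\ker(L_W\to L_{W\sm v})\,,
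\]
and abbreviate $L=L_{[d]}$ and $N_v=N_v([d])$. By (M2), Proposition \ref{p_golod}, and \ref{c_golod}, the restriction maps $L_W\to L_{W'}$ are surjective for all $W'\subseteq W$, and exactly one of the following holds:
\begin{itemize}
\item $I_W=I_{W\sm v}$, and $N_v(W)=0$;
\item $I_W/I_{W\sm v}$ is generated by a regular element of $R_{W\sm v}$, and $N_v(W)$ has rank one and lies in degree two;
\item $N_v(W)$ is free on at least two generators, and so is prime with no nonzero Engel element, by Lemma \ref{l_free}.
\end{itemize}
\end{chunk}

\begin{proposition}\label{p_degree}
If $I$ is of monomial type, every nonzero Engel element of $\pi^{\ges2}(R)$ has degree two.
\end{proposition}

\begin{proof}
Let $z$ be such an element, and choose $W$ minimal such that its image $z_W\in L_W$ is nonzero. Since $L_\varnothing=0$ there is some $v\in W$, and $z_W\in N_v(W)$ by minimality. As $L\to L_W$ is surjective, $z_W$ is Engel. So the second case of \ref{c_cube} holds.
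\end{proof}

The following lemma needs no hypothesis on $I$. When $\ad(z)$ is nilpotent it follows from \cite[Theorem 3.1]{BGP24}, and the method goes back to Avramov and Halperin \cite{AH}. We include a proof because we assume only local nilpotence.

\begin{lemma}\label{l_engel}
If $z\in\pi^2(R)$ is an Engel element of $\pi^{\ges2}(R)$, then $z\in Z(R)$.
\end{lemma}

\begin{proof}
Let $f\in I$ with $z(f)\neq0$; after scaling $z$ we may assume $z(f)=1$. Complete $f$ to a minimal generating set of $I$ using elements of $\ker z$. Build a minimal model $Q[X]$ on this set, so that $X=\{\xi\}\sqcup Y$ with $\partial\xi=f$ and $z=\xi^\vee$. Since $Q[\xi]\to Q/(f)$ is a quasi-isomorphism, $Q[X]\otimes_{Q[\xi]}Q/(f)$ is a free resolution of $R$ over $Q/(f)$. Hence $k[Y]=k[X]/(\xi)$ has homology $\Tor^{Q/(f)}(R,k)$.

For $y\in k[Y]$, write its differential in $k[X]$ as $\partial'y+\xi\,\theta(y)$ with $\partial'y,\theta(y)\in k[Y]$. Then $\theta$ is a derivation of degree $-2$ commuting with $\partial'$, and $\theta(Y)\subseteq(Y)$ by minimality. It induces the connecting map for
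\[
0\to\xi k[Y]\to k[X]\to k[Y]\to0\,.
\]
As $\HH(k[X])=\Tor^Q(R,k)$ is bounded, the dual $\theta^\vee$ is injective on $\HH^i(k[Y]^\vee)$ for $i\gg0$.

On the other hand, the dual of the linear part of $\theta$ is, up to sign, the restriction of $\ad(z)$ to $(kY)^\vee$, which is locally nilpotent. The space $((Y)^p/(Y)^{p+1})^\vee$ embeds in the $p$th tensor power of $(kY)^\vee$, where $\theta^\vee$ acts as a sum of $p$ commuting locally nilpotent operators. Every homogeneous functional on $k[Y]$ vanishes on some power of $(Y)$, so $\theta^\vee$ is locally nilpotent on $k[Y]^\vee$, and hence on its cohomology. It follows that $\Tor_i^{Q/(f)}(R,k)=0$ for $i\gg0$.
\end{proof}

\section{Constructing embedded deformations}

In this section $I$ has a monomial structure, and $T_\varnothing$ need not be zero. The next lemma takes the place of the common factor criterion \cite[Lemma 4.3]{BGP25}.

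\begin{lemma}\label{l_key}
If $z\in Z(R)$ and $z(T_{v,[d]})\neq0$, then $I/I_{[d]\sm v}$ is generated by a regular element of $R_{[d]\sm v}$.
\end{lemma}

\begin{proof}
We may assume that the second case of (M2) holds, with $T_{v,[d]}=J_v\fb$. Choose $g\in J_v$ and $h\in\fb$ with $z(gh)\neq0$, so that $R$ has finite projective dimension over $Q/(gh)$. Over that ring, $Q/(g)$ has a periodic free resolution with differentials alternately $g$ and $h$. Tensoring it with $R$ gives a complex that is exact in high degrees, so
\begin{equation}\label{e_exact}
\ann_R(g)=hR\qquad\text{and}\qquad\ann_R(h)=gR\,.
\end{equation}

We now work in $A=R_{[d]\sm v}$. Write $\fa$ and $\fb$ for the images of $J_v$ and $\fb$, so that $R=A/\fa\fb$. By \eqref{e_exact}, $\fb\subseteq(h)+\fa\fb$, and Nakayama's lemma gives $\fb=(h)$. Likewise $\fa=(g)$. Moreover $gh\neq0$ in $A$, because $gh\notin\m I$ and $T_{v,[d]}\cap I_{[d]\sm v}\subseteq\m I$ by (M1). It remains to show that $g$ and $h$ are regular on $A$.

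The inclusion $(gh)\subseteq(g)$ is isomorphic to the map $A/\ann_A(gh)\to A/\ann_A(g)$ given by multiplication by $h$. On $\Tor_1^A(-,k)$ it therefore induces
\[
\ann_A(gh)\otimes_Ak\xrightarrow{\ h\ }\ann_A(g)\otimes_Ak\,.
\]
This map is zero, since $\fa,\fb$ is a Tor-vanishing pair. It is also surjective. Indeed, if $ug=0$ in $A$, then \eqref{e_exact} gives $u\in(h)+(gh)=(h)$, and writing $u=hu'$ we have $u'\in\ann_A(gh)$. Thus $\ann_A(g)=0$, and by symmetry $\ann_A(h)=0$.
\end{proof}

\begin{theorem}\label{t_deform}
Let $I$ have a monomial structure, and set $Z_0(R)=\{z\in Z(R)\mid z(T_\varnothing)=0\}$. There is a subset $W\subseteq[d]$ such that $I/I_W$ is generated by an $R_W$-regular sequence of length at least $\rank Z_0(R)$.
\end{theorem}

\begin{proof}
We induct on $d$. If $Z_0(R)=0$, as happens when $d=0$, take $W=[d]$. Otherwise some $z\in Z_0(R)$ is nonzero on some $T_\sigma$ with $\sigma\neq\varnothing$. Pick $v\in\sigma$ and set $A=R_{[d]\sm v}$. By Lemma \ref{l_key}, $R=A/fA$ with $f$ regular on $A$.

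For $0\neq f'\in I_{[d]\sm v}$, the exact sequence $0\to A\xrightarrow{f}A\to R\to0$ embeds $\Tor^{Q/(f')}(A,k)$ into $\Tor^{Q/(f')}(R,k)$. Hence restriction to $I_{[d]\sm v}$ maps $Z_0(R)$ to $Z_0(A)$. The kernel has rank at most one, since $I=I_{[d]\sm v}+(f)$. By induction there is $W\subseteq[d]\sm v$ such that $A$ is the quotient of $R_W$ by a regular sequence of length at least $\rank Z_0(R)-1$. Append $f$ to this sequence.
\end{proof}

\begin{corollary}\label{c_main}
Theorem \ref{thmA} holds. Its conditions are also equivalent to:
\begin{enumerate}
\item[(0)] for some $W\subseteq[d]$, the ideal $I/I_W$ is generated by an $R_W$-regular sequence of length at least $c$.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition (0) implies (1), and it implies (2) and (5) by \cite[Theorem 4.1]{BGP25} and its proof. Each of (1) and (2) implies (3) by \ref{c_known}, and (3) implies (4). By Proposition \ref{p_degree} and Lemma \ref{l_engel}, all Engel elements lie in $Z(R)$, so (4) implies $\rank Z(R)\ges c$. So does (5), by \ref{c_support}. Since $T_\varnothing=0$, this inequality implies (0) by Theorem \ref{t_deform}.

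Taking $c=\rank Z(R)$, we find that the inclusion $\zeta^2(R)\subseteq Z(R)$ is an equality. This gives the last assertion of Theorem \ref{thmA}.
\end{proof}

\begin{remark}\label{r_graded}
Suppose the $J_v$ and $T_\sigma$ come from homogeneous ideals in a positively graded polynomial ring. Then every $I_W$ is homogeneous. A homogeneous ideal whose localization at the irrelevant ideal is generated by a regular sequence is itself generated by a homogeneous regular sequence. So (0) yields a homogeneous embedded deformation, and the graded case of \cite[Theorem A]{BGP25} is recovered too. The ideals in Theorem \ref{thmB} will be of the form $I_W$, so they are homogeneous as well.
\end{remark}

Allowing $T_\varnothing\neq0$ shows that a positive answer to Avramov's question passes to monomial quotients.

\begin{corollary}\label{c_singular}
Let $(P,\m_P)$ be a complete local ring with an embedded deformation of codimension $\rank\zeta^2(P)$. If $\mathfrak k\subseteq\m_P^2$ is generated by monomials on a $P$-regular sequence, then $R=P/\mathfrak k$ has an embedded deformation of codimension $\rank\zeta^2(R)$.
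\end{corollary}

\begin{proof}
Take a minimal Cohen presentation $P=Q/T_\varnothing$ and lift the regular sequence to $Q$. As in Example \ref{e_ab}, Proposition \ref{p_terms} gives a monomial structure on the ideal defining $R$. The map $\pi(R)\to\pi(P)$ is surjective by \ref{c_cube}, so it sends $\zeta^2(R)$ to $\zeta^2(P)$. The kernel of the latter map lies in $Z_0(R)$ by Lemma \ref{l_engel}. With $e=\rank\zeta^2(P)$, Theorem \ref{t_deform} presents $R$ as the quotient of some $R_W$ by a regular sequence of length at least $\rank\zeta^2(R)-e$.

Let $P=S/(g_1,\dots,g_e)$ be an embedded deformation. The regular sequence of $P$ lifts to one of $S$. Let $\mathfrak k_W\subseteq S$ be generated by the corresponding lifts of the monomials supported in $W$. Their Taylor complex is acyclic over both $S$ and $P$, so $g_1,\dots,g_e$ is regular on $S/\mathfrak k_W$, with quotient $R_W$. Concatenate the two regular sequences.
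\end{proof}

\section{Product decompositions}

In this section $I$ is of monomial type, and we keep the notation of \ref{c_cube}. The quotient maps $R_{W\sm v}\to R_W$ need not have ring retractions, but (M1) provides a substitute on homotopy Lie algebras.

\begin{lemma}\label{l_kernel}
For $W'\subseteq W\subseteq[d]$, the kernel of $L_W\to L_{W'}$ is $\sum_{v\in W\sm W'}N_v(W)$.
\end{lemma}

\begin{proof}
Fix $v\in[d]$. For each $W\subseteq[d]$, let $L'_W$ be the homotopy Lie algebra of the map $Q/J_v\to R_W/J_vR_W$. By (M1) the target equals $R_{W\sm v}/J_vR_{W\sm v}$, so $L'_W=L'_{W\sm v}$. The commutative square
\[
\begin{array}{ccc}
Q&\longrightarrow&R_W\\
\downarrow&&\downarrow\\
Q/J_v&\longrightarrow&R_W/J_vR_W
\end{array}
\]
induces a map $\tau_W\colon L'_W\to L_W$, natural in $W$. By (M1) again, reduction modulo $J_v$ carries a minimal model of $Q\to R_{W\sm v}$ to a minimal model of $Q/J_v\to R_{W\sm v}/J_vR_{W\sm v}$. Hence $\tau_{W\sm v}$ is bijective, and
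\[
s_W=\tau_W\circ\tau_{W\sm v}^{-1}\colon L_{W\sm v}\longrightarrow L_W
\]
is a section of the restriction map, natural in $W$. Naturality for $W\sm w\subseteq W$ shows that $s_W$ maps $N_w(W\sm v)$ into $N_w(W)$ for each $w\in W\sm v$.

The sum in the statement is clearly contained in the kernel. For the converse we induct on $|W\sm W'|$, the case $W=W'$ being trivial. Let $z$ lie in the kernel, and choose $v\in W\sm W'$. By induction, the image of $z$ in $L_{W\sm v}$ is a sum of elements $z_w\in N_w(W\sm v)$ with $w\notin W'$. Then $s_W(z_w)\in N_w(W)$, and $z-\sum_ws_W(z_w)\in N_v(W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
If $N_v=0$, then $I=I_{[d]\sm v}$ and we may delete $v$. So assume that every $N_v$ is nonzero. By \ref{c_cube}, each $N_v$ has rank one or is prime, and in either case
\begin{equation}\label{e_uniform}
\text{any two nonzero graded ideals of $N_v$ have nonzero intersection.}
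\end{equation}
It follows that $N_v\cap N_w\neq0$ defines an equivalence relation on $[d]$. Let $W_1,\dots,W_r$ be its classes, and set
\[
I_i=I_{W_i}\qquad\text{and}\qquad K_i=\sum_{v\in W_i}N_v\,.
\]
The $K_i$ are ideals of $L$, and $[K_i,K_j]=0$ for $i\neq j$ because $[N_v,N_w]\subseteq N_v\cap N_w$. Lemma \ref{l_kernel} with $W'=\varnothing$ gives $L=\sum_iK_i$.

\smallskip
\emph{The product decomposition.} Suppose that $T_\sigma\not\subseteq\m I$. By Lemma \ref{l_generators}, some nonzero $z\in L^2$ vanishes on $T_{\sigma'}$ for all $\sigma'\neq\sigma$. This element lies in $N_v$ for each $v\in\sigma$, so $\sigma$ is contained in a single class. By Nakayama's lemma, $I=I_1+\dots+I_r$.

The graded ideal $K_i\cap\sum_{j\neq i}K_j$ is central in $L$, so it lies in degree two by Proposition \ref{p_degree}. Its elements vanish on $I_j$ for $j\neq i$, because they lie in $K_i$, and on $I_i$, because they lie in $\sum_{j\neq i}K_j$. The intersection is therefore zero, and $L=K_1\times\dots\times K_r$.

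By Lemma \ref{l_kernel}, if $W$ is a union of classes, then $L\to L_W$ is the projection onto the product of the corresponding $K_i$. In particular $K_i\cong\pi^{\ges2}(Q/I_i)$, and $I_i\neq0$. Lemma \ref{l_kunneth} now shows that the $I_i$ are Tor-independent, as is any family obtained by grouping them into partial sums.

\smallskip
\emph{The factors.} Suppose that $N_v$ has rank one for some $v\in W_i$. For $w\in W_i$, it is then a nonzero abelian ideal of $N_w$. So $N_w$ is not prime, and $N_w=N_v$. Thus $K_i$ has rank one and $I_i$ is principal.

Suppose instead that $N_v$ is prime for all $v\in W_i$. We claim that a nonzero graded ideal $\fa$ of $K_i$ meets some such $N_v$ nontrivially. If not, then $[\fa,K_i]=0$, so $\fa$ is central in $L$. By Proposition \ref{p_degree} and Lemma \ref{l_engel}, $\fa\subseteq Z(R)$. A nonzero $z\in\fa$ vanishes on $I_j$ for $j\neq i$, so $z(T_{v,[d]})\neq0$ for some $v\in W_i$. Lemma \ref{l_key} and \ref{c_cube} then show that $N_v$ has rank one, a contradiction.

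If $\fa\cap N_v\neq0$ and $w\in W_i$, then \eqref{e_uniform}, applied to $\fa\cap N_v$ and $N_w\cap N_v$, gives $\fa\cap N_w\neq0$. Hence every nonzero graded ideal of $K_i$ meets every $N_w$ with $w\in W_i$ nontrivially. For two such ideals we obtain $[\fa,\fb]\supseteq[\fa\cap N_w,\fb\cap N_w]\neq0$. So $K_i$ is prime.

\smallskip
\emph{The equivalences.} We have seen that (4) implies (1). Lemma \ref{l_kunneth} shows that (1) implies (2), and (2) plainly implies (3). Let $\fa_1,\dots,\fa_s$ be as in (3), and let $c$ be the number of factors $K_i$ of rank one. The center of $L$ has rank $c$, so at most $c$ of the $\fa_j$ are central. A noncentral $\fa_j$ has $0\neq[\fa_j,K_i]\subseteq\fa_j\cap K_i$ for some prime $K_i$. Since the sum of the $\fa_j$ is direct, a prime $K_i$ meets at most one of them nontrivially. Therefore $s\les c+(r-c)=r$.
\end{proof}

If $I$ is minimally generated by monomials on a regular sequence, its \textbf{GCD graph} has these monomials as vertices, two being adjacent when their supports meet.

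\begin{corollary}\label{c_gcd}
For such an ideal, $I_1,\dots,I_r$ may be taken to be the ideals generated by the connected components of the GCD graph. In particular, $\pi^{\ges2}(R)$ is prime if and only if this graph is connected and has at least two vertices.
\end{corollary}

\begin{proof}
Use the monomial structure of Example \ref{e_ab}. In the proof above, the support of each minimal generator lies in a single class $W_i$, so each $I_i$ is generated by a union of components. The components themselves generate Tor-independent ideals, because the Taylor resolution of $R$ is the tensor product of theirs. So there are at most $r$ components.
\end{proof}

\section{Two rings just outside the class}

Let $Q=k[[a,b,e,s,t,x]]$ with $k$ of characteristic zero. Both ideals in Theorem \ref{thmC} have the form $I=(xg_1,\dots,xg_4,f)$, where
\[
g_1=a(b+p)\,,\qquad g_2=b(b+p+q)\,,\qquad g_3=be\,,\qquad g_4=ae\,.
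\]
In part (1) we have $(p,q,f)=(st,-st,t^2)$, and in part (2) we have $(p,q,f)=(s^2,t^2,st)$. The $g_i$ deform the ideal $(ab,b^2,be,ae)$, familiar as the limit of two skew lines. By Proposition \ref{p_terms}, $I$ has a monomial structure with $d=1$, $J_1=(x)$, and $T_\varnothing=(f)$.

\begin{lemma}\label{l_flat}
If $C$ is a commutative ring and $p,q\in C$ satisfy $pq=0$, then $C[a,b,e,x]/(xg_1,\dots,xg_4)$ is a free $C$-module.
\end{lemma}

\begin{proof}
The $g_i$ are monic, with leading terms $ab,b^2,be,ae$ for a degree order. The identities
\begin{gather*}
bg_1-ag_2=-qg_1\,,\qquad eg_1-ag_3=eg_1-bg_4=pg_4\,,\qquad eg_2-bg_3=(p+q)g_3\,,\\
ag_3-bg_4=0\,,\qquad aeg_2-b^2g_4=(p+q)bg_4
\end{gather*}
show that they form a Gr\"obner basis. Hence $D=C[a,b,e]/(g_1,\dots,g_4)$ is free over $C$. The ring in the statement is $C[a,b,e]\oplus\bigoplus_{j\ges1}x^jD$.
\end{proof}

\begin{chunk}\label{c_lift}
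If $R$ has an embedded deformation of positive codimension, then $R=S/(h)$ with $S$ complete and $h$ a regular element in the square of its maximal ideal. As $k$ has characteristic zero, $k\subseteq R$ lifts to a coefficient field of $S$. Lifting the variables as well, we may write $S=Q/I'$ with $I=I'+(h)$. In particular $I/I^2$ surjects onto $hS/h^2S\cong R$.
\end{chunk}

\begin{proof}[Proof of Theorem \ref{thmC}(1)]
The ideal $I$ is homogeneous for the positive grading in which $b$ has degree $2$ and the other variables have degree $1$. It is also homogeneous for the weight grading in which $t$ has weight $1$, $s$ has weight $-1$, and the other variables have weight $0$. So $\pi(R)$ is graded by weight; we give dual basis vectors equal weights.

By Lemma \ref{l_flat}, $R$ is flat over $C=k[[s,t]]/(t^2)$, with closed fiber $\overline R=k[[a,b,e,x]]/x(ab,b^2,be,ae)$. For a flat local map the sequence $\pi(\overline R)\to\pi(R)\to\pi(C)$ is exact \cite{Av77}, and here it preserves weights. Since $\pi^{\ges3}(C)=0$ and $\pi(\overline R)$ has weight $0$, the space $\pi^{\ges3}(R)$ has weight $0$. The weights in $\pi^2(R)$ are $0$ and $2$, and those in $\pi^1(R)$ are $0$ and $\pm1$. Let $z\in\pi^2(R)$ be dual to $t^2$, so that $z$ has weight $2$. For any bihomogeneous $y\in\pi(R)$, the bracket $[z,y]$ has degree at least $3$ and weight at least $1$, so it is zero. Thus $z$ is central.

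Set $f_i=xg_i$ for $i\les4$, and $f_5=t^2$. These satisfy
\[
ef_1=(b+st)f_4\,,\qquad ef_2=bf_3\,,\qquad af_3=bf_4\,,\qquad(b-st)f_1-af_2+xas^2f_5=0\,.
\]
Let $\varphi\colon I\to R$ be $Q$-linear and put $r_i=\varphi(f_i)$, so the $r_i$ satisfy the same relations.
\begin{itemize}
\item In $R/(a,b,t)=k[[e,s,x]]$, the first two relations give $r_1=r_2=0$.
\item In $R/(b,e,t)=k[[a,s,x]]$, the last two give $r_3=0$ and $r_2=xs^2r_5$. Reducing modulo $a$, we get $r_5=0$ in $k[[s,x]]$.
\item In $R/(a,e,t)=k[[b,s,x]]/(xb^2)$, the third gives $br_4=0$, while $b\neq0$.
\end{itemize}
So no $r_i$ is a unit, and $\varphi$ is not surjective. Hence $I/I^2$ has no nonzero free summand, and \ref{c_lift} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(2)]
Here $pq=f^2$, so by Lemma \ref{l_flat} the ring $D=Q/(xg_1,\dots,xg_4,f^2)$ is flat over $k[[s,t]]/(f^2)$. Consequently $ID=fD\cong D/fD=R$. Thus $I/I^2$ surjects onto $R$ and has a free summand.

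Suppose that $S=Q/I'$ and $h$ are as in \ref{c_lift}. The element $z\in\pi^2(R)$ with $z(I')=0$ and $z(h)=1$ is central, so it lies in $Z(R)$ by Lemma \ref{l_engel}. The ideal $I/(st)$ is not principal, as one sees modulo $(s,t)$. So Lemma \ref{l_key} gives $z(xg_i)=0$ for all $i$, and therefore $z(st)\neq0$. This means that $st$ is a unit multiple of $h$ in $S$. Hence $s$ and $t$ are regular on $S$, with $S/(s)=R/(s)$ and $S/(t)=R/(t)$.

The prime $\fp=(s,a,e,b+t^2)$ of $Q$ contains $I+(s)$. It is minimal over this ideal, because $x$ and $b$ lie outside $\fp$. So $\dim S_\fp=1$ and $\dim S/\fp=2$. As $S$ is catenary, it has a minimal prime $\fq$ with $\dim S/\fq=3$. Now $t\notin\fq$, so a prime $\fp'$ minimal over $\fq+(t)$ has $\dim S/\fp'=2$. By \cite[Proposition 1.2.13]{BH}, $\depth S_{\fp'}\les\dim(S/\fq)_{\fp'}=1$, and hence $\fp'$ is associated to $S/(t)$.

However, $R/(t)$ is the quotient of $k[[a,b,e,s,x]]$ by
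\[
x\,(a,b)\,(b+s^2,e)=(x)\cap(a,b)\cap(b+s^2,e)\,,
\]
where equality holds because $x,a,b,b+s^2,e$ is a regular sequence. Its associated primes have dimensions $4$, $3$, and $3$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} R.~Ahangari Maleki, \emph{The Golod property for powers of ideals and Koszul ideals}, arXiv:1510.04435.

\bibitem{Av77} L.~L.~Avramov, \emph{Homology of local flat extensions and complete intersection defects}, Math. Ann. \textbf{228} (1977), 27--37.

\bibitem{Av84} L.~L.~Avramov, \emph{Local algebra and rational homotopy}, Ast\'erisque \textbf{113--114} (1984), 15--43.

\bibitem{Av86} L.~L.~Avramov, \emph{Golod homomorphisms}, in: Algebra, algebraic topology and their interactions, Lecture Notes in Math. 1183, Springer, 1986, 59--78.

\bibitem{Av89} L.~L.~Avramov, \emph{Homological asymptotics of modules over local rings}, in: Commutative algebra (Berkeley, 1987), MSRI Publ. 15, Springer, 1989, 33--62.

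\bibitem{Av98} L.~L.~Avramov, \emph{Infinite free resolutions}, in: Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998, 1--118.

\bibitem{AH} L.~L.~Avramov and S.~Halperin, \emph{On the non-vanishing of cotangent homology}, Comment. Math. Helv. \textbf{62} (1987), 169--184.

\bibitem{Ba} J.~Backelin, \emph{Les anneaux locaux \`a relations monomiales ont des s\'eries de Poincar\'e--Betti rationnelles}, C. R. Acad. Sci. Paris S\'er. I \textbf{295} (1982), 607--610.

\bibitem{BGP24} B.~Briggs, E.~Grifo, and J.~Pollitz, \emph{Bounds on cohomological support varieties}, arXiv:2210.15574.

\bibitem{BGP25} B.~Briggs, E.~Grifo, and J.~Pollitz, \emph{The embedded deformation problem for monomial ideals}, arXiv:2506.10827.

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{F+} K.~Fagerstrom, J.~Faur, B.~Katz, K.~Mohana Sundaram, S.~Stern, and R.~Watson, \emph{Cohomological support varieties for monomial ideals}, arXiv:2605.29103.

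\bibitem{FGJPP} L.~Ferraro, M.~Gheibi, D.~A.~Jorgensen, N.~Packauskas, and J.~Pollitz, \emph{The homotopy Lie algebra of a Tor-independent tensor product}, arXiv:2109.01003.

\bibitem{Gi} M.~Gintz, \emph{Cohomological support varieties of certain monomial ideals}, arXiv:2602.16431.

\bibitem{HMY} J.~Herzog, R.~Moghimipor, and S.~Yassemi, \emph{Generalized mixed product ideals}, Arch. Math. \textbf{103} (2014).

\bibitem{HS} J.~Herzog and M.~Steurich, \emph{Two applications of change of rings theorems for Poincar\'e series}, Proc. Amer. Math. Soc. \textbf{73} (1979).

\bibitem{Iy} S.~Iyengar, \emph{Free summands of conormal modules and central elements in homotopy Lie algebras of local rings}, Proc. Amer. Math. Soc. \textbf{129} (2001), 1563--1572.

\bibitem{Ja} C.~Jacobsson, \emph{On local flat homomorphisms and the Yoneda Ext-algebra of the fibre}, Ast\'erisque \textbf{113--114} (1984).

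\bibitem{Le} G.~Levin, \emph{Local rings and Golod homomorphisms}, J. Algebra \textbf{37} (1975), 266--289.

\bibitem{Lo} C.~L\"ofwall, \emph{Central elements and deformations of local rings}, J. Pure Appl. Algebra \textbf{91} (1994), 183--192.

\bibitem{NV} H.~D.~Nguyen and T.~Vu, \emph{Powers of sums and their homological invariants}, arXiv:1607.07380.

\bibitem{Po} J.~Pollitz, \emph{Cohomological supports over derived complete intersections and local rings}, Math. Z. \textbf{299} (2021).

\bibitem{RS} M.~E.~Rossi and L.~M.~\c{S}ega, \emph{Poincar\'e series of modules over compressed Gorenstein local rings}, arXiv:1211.6514.

\bibitem{Ta} D.~Taylor, \emph{Ideals generated by monomials in an $R$-sequence}, Ph.D. thesis, University of Chicago, 1966.

\end{thebibliography}

\end{document}
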